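\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\TT}{\mathsf T}
\newcommand{\RR}{\mathsf R}
\newcommand{\pt}{\mathsf p_\tau}
\newcommand{\ph}{\widehat{\mathsf p}_\tau}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title[Twisted products over surfaces]{Twisted products over surfaces and large families of regular special Lagrangian cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haskins and Kapouleas proved that, when $n\ge6$, infinitely many manifolds occur as immersed links of special Lagrangian cones in $\C^n$ in families of unbounded dimension, and likewise for Hamiltonian stationary cones. We prove both statements for every $n\ge5$, with embedded links. To do so we replace the twisting curve of their construction by a Legendrian surface in $\Sph^5$, and construct closed embedded twisting surfaces of arbitrarily large genus by gluing. In $\C^4$ we obtain a weaker statement for lens spaces.
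\end{abstract}
\maketitle

\section{Introduction}

A cone in $\C^n$ is \emph{regular} if its link is a closed embedded submanifold of $\Sph^{2n-1}$. Regular special Lagrangian (SL) cones model the isolated conical singularities of SL submanifolds of Calabi--Yau manifolds. Hamiltonian stationary cones play a similar part when volume is minimised among Lagrangians. One would like to know whether the topology of the link limits the number of parameters on which such a model can depend.

Carberry and McIntosh \cite{CM} showed that for tori it does not: immersed special Legendrian tori in $\Sph^5$ occur in families of every dimension. Haskins and Kapouleas \cite[Theorem C]{HK} found, for each $n\ge6$, infinitely many manifolds with this property, in both the SL and the Hamiltonian stationary settings. They apply the twisted product of Castro--Li--Urbano \cite{CLU} to a torus from \cite{CM} and a link obtained from the higher genus surfaces of \cite{HK07}. The first factor supplies the parameters and the second the topology. Each needs three complex dimensions, which accounts for the bound $n\ge6$. The resulting links are only shown to be immersed.

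More recently Heller, Pedit and Ouyang \cite{HPO} constructed embedded special Legendrian surfaces of higher genus, and Li and Zhang \cite{LZ} showed that embedded factors have embedded twisted products. Neither result changes the dimension count above. Our main result is the following. Here $\Sigma_g$ is the closed orientable surface of genus $g$, and congruence refers to $\mathrm O(2n)$.

\begin{mtheorem}\label{A}
Let $n\ge5$.
\begin{itemize}
\item[(i)] There are infinitely many $g$ with the following property. For every $N$ there is a smooth $N$-parameter family of pairwise non-congruent regular special Lagrangian cones in $\C^n$ with link diffeomorphic to $\Sigma_g\times T^{n-3}$.
\item[(ii)] The same holds for regular Hamiltonian stationary cones which are not minimal.
\end{itemize}
\end{mtheorem}

\subsubsection*{Twisted products over surfaces}
We save a dimension by letting the twisting object carry the topology. Given a Legendrian surface $(z,w)$ in $\Sph^5\subset\C\times\C^2$ and a special Legendrian $Y$ in $\Sph^{2p-1}$, we form $(zY,w)$. This is special Legendrian, or contact stationary (CS), when the surface satisfies an equation which depends on $p$ but not on $Y$. We call the solutions \emph{$p$-twisted SL surfaces} and \emph{$p$-twisted CS surfaces} (Definition \ref{D:twisted}). For $p=1$ they are the usual special Legendrian and CS surfaces, but we need $p=n-2\ge3$. Put $\RR(z,w)=(e^{2\pi i/p}z,w)$.

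\begin{mtheorem}\label{B}
Let $p\ge2$.
\begin{itemize}
\item[(i)] There are closed embedded $\RR$-invariant $p$-twisted SL surfaces $\Sigma$ for which $\Sigma/\langle\RR\rangle$ is connected, orientable and of arbitrarily large genus.
\item[(ii)] The same holds for $p$-twisted CS surfaces whose twisted angle is not locally constant.
\end{itemize}
\end{mtheorem}

For (i) we divide by a one-dimensional symmetry group. One of the curves of \cite{HK} then gives a torus with two double points in a four-manifold, and we replace these by Lagrangian catenoids. Varying the sizes of the catenoids makes the lift to $\Sph^5$ close up. Resolving double points by Lagrangian necks goes back to Butscher \cite{Bu} and Lee \cite{Lee}, and the matching of a catenoid with a Green's function is borrowed from Kapouleas' doubling constructions \cite{Ka}. Part (ii) follows by perturbation.

The parameters in Theorem \ref{A} come from tori, as in \cite{HK}. We need these tori to be embedded and close to the Clifford torus. This is not stated in \cite{CM}, so we include a direct proof.

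\subsubsection*{Lower dimensions}
We do not know whether Theorem \ref{A} has an analogue for connected links when $n=3$ or $4$. For $n=4$ we observe that the SL statement holds with the quantifiers exchanged: for each $N$, infinitely many lens spaces are links of $N$-parameter families of regular SL cones (Proposition \ref{P:four}).

\subsection*{Organisation of the paper}
Section \ref{S:basic} contains preliminaries. Section \ref{S:product} introduces twisted products over surfaces and proves Theorem \ref{A}, assuming Theorem \ref{B} and the existence of the tori. Section \ref{S:block} describes the building block for the gluing, and Sections \ref{S:SL} and \ref{S:CS} prove the two parts of Theorem \ref{B}. The tori are constructed in Section \ref{S:tori}. Section \ref{S:four} treats $\C^4$.

\subsection*{Notation and conventions}
Hermitian products are linear in the first variable. The contact form of the sphere is $\alpha=\Imag\sum\bar z_j\,dz_j$. In Sections \ref{S:product}--\ref{S:tori} we have $n=p+2$.

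\section{Special Lagrangian cones and families of links}\label{S:basic}

The \emph{angle} $\theta_X$ of an oriented Legendrian immersion $X$ into $\Sph^{2n-1}$ is defined by $e^{i\theta_X}=\det(X,e_1,\dots,e_{n-1})$, where $(e_j)$ is an oriented orthonormal tangent frame. The mean curvature vector is $i\nabla\theta_X$. The cone over $X$ is SL if $\theta_X=0$, and any constant angle can be made zero by a unitary transformation. The cone is Hamiltonian stationary exactly when $X$ is contact stationary, that is, when $\Delta\theta_X=0$. See \cite[\S2]{HK}.

The following lemma lets us ignore congruences while constructing families.

\begin{lemma}\label{L:congr}
A smooth $k$-parameter family of pairwise distinct closed submanifolds $M_\varphi\subset\Sph^{2n-1}$ contains a smooth family of pairwise non-congruent ones with at least $k-\dim\mathrm O(2n)$ parameters.
\end{lemma}

\begin{proof}
The moments $\int_{M_\varphi}P$, for polynomials $P$, determine $\varphi$. By the constant rank theorem their differentials have rank $k$ somewhere. So for some $d$ the moments of degree at most $d$ give an embedding $\iota$ of a smaller parameter ball into a representation of $\mathrm O(2n)$, which sends congruent submanifolds into the same orbit. Let $\sigma$ be the map given by generators of the invariant polynomials; its fibres are the orbits. Near a point where $\sigma\circ\iota$ has maximal rank, its fibres are submanifolds of dimension at most $\dim\mathrm O(2n)$. Take a transversal to them.
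\end{proof}

\section{Twisted products over surfaces}\label{S:product}

\begin{definition}\label{D:twisted}
Let $W=(z,w):\Sigma\to\Sph^5\subset\C\times\C^2$ be an oriented Legendrian immersion with $z$ nowhere zero. Its \emph{twisted angle}, weighted area element and weighted Laplacian are
\[
\Theta=\theta_W+(p-1)\arg z,\qquad dv=|z|^{p-1}dA,\qquad Du=|z|^{1-p}\operatorname{div}(|z|^{p-1}\nabla u).
\]
We call $W$ a \emph{$p$-twisted SL surface} if $\Theta=0$, and a \emph{$p$-twisted CS surface} if $D\Theta=0$.
\end{definition}

\begin{prop}[cf. \cite{CLU}, {\cite[\S3]{HK}}]\label{P:product}
Let $Y:M\to\Sph^{2p-1}$ be a Legendrian immersion with constant angle. Then $X=(zY,w):\Sigma\times M\to\Sph^{2n-1}$ is a Legendrian immersion with $\theta_X=\theta_Y+\Theta$ and $\Delta\theta_X=D\Theta$.
\end{prop}

\begin{proof}
We have $X^*\alpha=W^*\alpha+|z|^2Y^*\alpha=0$. The induced metric is $g_W+|z|^2g_Y$, and its Laplacian acts on functions of $\Sigma$ as $D$. To compute $\theta_X$, use the unitary basis of $\C^p$ formed by $Y$ and an orthonormal tangent frame of $Y$. In this basis the matrix defining $\theta_X$ splits into the matrix defining $\theta_W$ and the block $(z/|z|)\mathrm{Id}_{p-1}$.
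\end{proof}

In Section \ref{S:tori} we prove the following form of the theorem of Carberry and McIntosh.

\begin{prop}\label{P:tori}
Let $p\ge3$, $k\ge4$ and $\eta>0$. There is a smooth $k$-parameter family of pairwise distinct embedded Legendrian tori $T_\varphi\subset\Sph^{2p-1}$ with constant angle such that
\begin{itemize}
\item[(i)] $|\arg(y_1\cdots y_p)|<\eta$ for all $y\in T_\varphi$;
\item[(ii)] multiplication by $e^{2\pi i/p}$ preserves $T_\varphi$ and acts on it, in suitable angular coordinates, as a translation.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\Sigma$ from either part of Theorem \ref{B}, with $\Sigma/\langle\RR\rangle=\Sigma_g$. There is $\eta>0$ such that
\begin{equation}\label{E:eta}
(z,w),\ (e^{i\psi}z,w)\in\Sigma\ \text{ and }\ |\arg e^{ip\psi}|<2\eta\quad\Longrightarrow\quad e^{ip\psi}=1.
\end{equation}
Otherwise $\RR$-invariance would give such pairs with $0\ne\psi\to0$. Then $(iz,0)$ would be tangent to $\Sigma$ somewhere, although $\alpha(iz,0)=|z|^2\ne0$.

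For this $\eta$ and any $k$, take the tori of Proposition \ref{P:tori} and form the products $X$ of Proposition \ref{P:product}. If $(zy,w)=(z'y',w')$, then $w=w'$, $z'=e^{i\psi}z$ and $y=e^{i\psi}y'$ for some $\psi$. By \ref{P:tori}(i) and \eqref{E:eta}, $e^{ip\psi}=1$. Hence $X$ induces an embedding of $(\Sigma\times T_\varphi)/\Z_p$. By \ref{P:tori}(ii) this manifold is a principal $T^{p-1}$-bundle over $\Sigma_g$ with finite structure group. Its Chern classes are torsion elements of $H^2(\Sigma_g;\Z)=\Z$, so the bundle is trivial.

Fix $(z,w)\in\Sigma$. The same argument shows that $T_\varphi$ is the set of unit vectors $y$ satisfying \ref{P:tori}(i) for which $(zy,w)$ lies on the product. So the products are pairwise distinct. They have constant angle in case (i), and non-constant harmonic angle in case (ii). Since $k$ is independent of $g$, Lemma \ref{L:congr} finishes the proof.
\end{proof}

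\section{An $\mathrm{SO}(2)$-invariant building block}\label{S:block}

\subsection*{Symmetries}
Let $\TT_x(z,w)=(e^{ix/p}z,e^{-ix/2}w)$. This circle action has generator $K$ and Hamiltonian
\[
\mu=\alpha(K)=\frac{2-n|w|^2}{2p}.
\]
The matrices $\mathsf g=\diag(e^{i\pi/4},e^{-i\pi/4})$ and $\mathsf j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, acting on $w$, generate a subgroup of $\mathrm{SU}(2)$ of order $16$. Let $G$ be the compact group generated by $\mathsf g$, $\mathsf j$ and the $\TT_x$. It contains the central element $\RR=\mathsf j^2\TT_{2\pi}$, and it preserves $K$, $\mu$ and twisted angles.

An element of $G$ which fixes $z$ acts on $w$ through $\mathrm{SU}(2)$. So $G$ acts freely on $\{z\ne0,\ w\ne0\}\subset\Sph^5$. We denote the quotient four-manifold by $Z$.

An \emph{equivariant surface} is a closed oriented surface $\Sigma$ together with a Legendrian immersion of its universal cover into $\{z\ne0,\ w\ne0\}$ which is equivariant under a homomorphism $\pi_1\Sigma\to G\cdot\mathrm U(1)$, the \emph{holonomy}. Here $\mathrm U(1)$ acts by scalars. The metric, $dv$, $\mu$ and $d\Theta$ descend to $\Sigma$. If the holonomy lies in $G$, then $\Theta$ descends too, and we get a map $\Sigma\to Z$.

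\subsection*{Legendrian perturbations}
For a Legendrian immersion $W$, a function $u$ and a tangent field $V$ put
\[
W_u=e^{iu}\,\frac{W+iV}{\sqrt{1+|V|^2}}.
\]
This map annihilates $\alpha$ exactly when
\begin{equation}\label{E:V}
2V^\flat-\Imag\langle dV,V\rangle=(1+|V|^2)\,du.
\end{equation}
The term $\Imag\langle dV,V\rangle$ is the second fundamental form contracted twice with $V$. So for small $du$ equation \eqref{E:V} determines $V=\frac12\nabla u+\cdots$ pointwise, and we always make this choice. Note that $W_{u+c}=e^{ic}W_u$ for constant $c$.

\begin{lemma}\label{L:var}\hfill
\begin{itemize}
\item[(i)] The linearisation of $u\mapsto\Theta(W_u)$ at $0$ is $L=\frac12D+n$. For a family $W^t$ of twisted SL surfaces, $L\,\alpha(\partial_tW^t)=0$. In particular $L\mu=0$ on such surfaces.
\item[(ii)] On every equivariant surface, $\int\langle\nabla\Theta,\nabla\mu\rangle\,dv=0$.
\end{itemize}
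\end{lemma}

\begin{proof}
The normal part of a Legendrian variation on which $\alpha$ takes the value $u$ is $iuW+\frac i2\nabla u$. It changes $\theta_W$ by $\frac12\Delta u+3u$, and it changes $\log z$ by $iu+\frac i2\,d\log z(\nabla u)$. This gives (i). It also shows that $dv$ changes by $-\frac12\langle\nabla\Theta,\nabla u\rangle\,dv$. The variation $\TT_xW$ keeps the holonomy and $\int dv$ fixed, which gives (ii).
\end{proof}

\subsection*{The building block}
We use the following facts about $(p,2)$-twisted SL curves from \cite[\S\S4, 5, 9]{HK}. (The convention $p\le q$ used there is removed by exchanging the coordinates and reversing time.) Let $f(y)=y^2(1-y)^p$. Its maximum on $[0,1]$ is attained at $2/n$ and is denoted by $4\tau_{\max}^2$. For $0<\tau<\tau_{\max}$ the system
\[
\dot z=\bar z^{\,p-1}\bar\omega^2,\qquad\dot\omega=-\bar z^{\,p}\bar\omega
\]
has a solution in $\Sph^3$, depending analytically on $\tau$, for which $y=|\omega|^2$ satisfies
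\begin{equation}\label{E:ode}
\chi:=z^p\omega^2=-\tfrac12\dot y-2i\tau,\qquad \ddot y=2\nu\,(2-ny),\qquad\text{where }\nu=y(1-y)^{p-1}.
\end{equation}
The function $y$ is even and has least period $2\pt$. On $[0,\pt]$ it moves strictly monotonically between the two roots of $f=4\tau^2$ in $(0,1)$. Over one period $(z,\omega)$ is rotated by $\TT_{2\ph}$. The angular period $\ph$ is analytic in $\tau$ and is not constant, its limits at the two ends being $\pi/2$ and $2\pi\sqrt{p/n}$.

We may therefore fix $\tau<\tau_{\max}/\sqrt2$ with $\ph\in\pi\Q$ and $d\ph/d\tau\ne0$. Put
\[
W_0(t,s)=(z(t),\ \omega(t)\cos s,\ \omega(t)\sin s).
\]
Since $\det(W_0,\partial_sW_0,\partial_tW_0)=y\bar z^{\,p-1}$, this is a twisted SL surface. It makes $\Sigma_0=\R^2/(2\pt\Z\times\frac\pi2\Z)$ an equivariant torus, with holonomy generated by $\TT_{2\ph}$ and $\mathsf j$.

\begin{lemma}\label{L:kernel}
On $\Sigma_0$ the kernel of $L$ is spanned by $\mu$.
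\end{lemma}

\begin{proof}
The metric is $\nu\,dt^2+y\,ds^2$ and $dv=\nu\,dt\,ds$. On the Fourier mode $e^{ils}$ the operator $2L$ is therefore $\nu^{-1}\partial_t^2-l^2/y+2n$. For $l=2$ this annihilates the positive function $y$, by \eqref{E:ode}. Hence it is negative definite for $|l|>2$. As $l\in4\Z$, only $l=0$ remains.

For $l=0$, Lemma \ref{L:var} provides the two solutions $\mu$ and $\alpha(\partial_\tau W_0)$. Over one period the second changes by $2(d\ph/d\tau)\mu$, so it is not periodic.
\end{proof}

\begin{lemma}\label{L:double}
The map $\Sigma_0\to Z$ is an immersion. It is injective apart from two double points $\{P_i^+,P_i^-\}$, $i=1,2$, and $\mu\ne0$ at these points. If $W_0(P_i^+)=\gamma_iW_0(P_i^-)$ with $\gamma_i\in G$, then multiplication by $\sqrt{-1}$ exchanges the tangent planes of $W_0$ and $\gamma_iW_0$ at that point.
\end{lemma}

\begin{proof}
The quantities $|w|^2$ and $z^p\,w\otimes w$ are invariant under $\TT_x$. On $W_0$ they determine $(y,\dot y)$ and $s$ modulo $\pi$. As $(\dot y,\ddot y)$ never vanishes, the map is an immersion.

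Suppose $(t,s)$ and $(t',s')$ have the same image. After changing $s'$ by a multiple of $\pi/2$, we have $y(t)=y(t')$ and, for some $a\in\{0,\pm1,2\}$,
\[
\chi(t)(\cos^2s,\ \cos s\sin s,\ \sin^2s)=\chi(t')(i^a\cos^2s',\ \cos s'\sin s',\ i^{-a}\sin^2s').
\]
If $a=0$, the two points agree in $\Sigma_0$. If $a=2$, then $\chi(t)=-\chi(t')$, which contradicts $\Imag\chi=-2\tau$.

If $a=\pm1$, comparing the first and last entries gives $s,s'\in\frac\pi2\Z$ and $\chi(t)=\pm i\chi(t')$. Then $t'\equiv-t$. Since $\chi(-t)=-\bar\chi(t)$, the condition becomes $|\operatorname{Re}\chi|=2\tau$, that is, $f(y)=8\tau^2$. This has exactly two solutions $t_1,t_2\in(0,\pt)$, and $y\ne2/n$ at both. Conversely $P_i^\pm=(\pm t_i,0)$ are identified by an element $\gamma_i$ of the form $\TT_x\mathsf g^{\pm1}$ or $\TT_x\mathsf j^2\mathsf g^{\pm1}$.

At the common point $(z,\omega,0)$, the $s$-derivatives of the two sheets are $(0,0,\omega)$ and $(0,0,\mp i\omega)$. Both $t$-derivatives lie in the complex line orthogonal to the point and to $(0,0,1)$. As the two sheets have the same angle, the $t$-derivatives also differ by an imaginary factor.
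\end{proof}

\section{Closed twisted SL surfaces}\label{S:SL}

\subsection*{The initial surfaces}
By Lemma \ref{L:double}, the two sheets at $W_0(P_i^+)$ project to transverse Lagrangians in $\mathbb{CP}^2$. Lifting an adapted Darboux chart gives coordinates $(x,x',h)\in\R^2\times\R^2\times\R$ with $\alpha=dh-x'\cdot dx$, in which $W_0$ is $\{x'=0,\,h=0\}$ and $\gamma_iW_0$ is $\{x=0,\,h=0\}$. We can also arrange that $(x+ix')/\sqrt2$ are unitary coordinates on the contact plane at the origin. A Legendrian graph over the first or the second sheet has a \emph{generating function} $\phi$: it is
\[
\{x'=\nabla\phi(x),\ h=\phi(x)\}\qquad\text{or}\qquad\{x=-\nabla\phi(x'),\ h=\phi(x')+x\cdot x'\}.
\]
Let $r=(|x|^2+|x'|^2)^{1/2}$ near the double points, and extend $r$ as a positive function elsewhere.

Let $\e$ be small and $c_1,c_2\in(\e^2,2\e^2)$. In this section constants are independent of $\e$ and $c_i$, and pointwise $O$-estimates remain true after applying $r\nabla$ any fixed number of times.

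Both $|z|$ and $\mu$ take equal values at $P_i^+$ and $P_i^-$. By Lemma \ref{L:kernel} and the Fredholm alternative, there is a unique $\mathcal G\perp\mu$ on $\Sigma_0$ which satisfies $L\mathcal G=0$ away from these four points and
\begin{equation}\label{E:green}
\mathcal G=\pm c_i\log r+a_i^\pm+O(\e^2r|\log r|)\qquad\text{near }P_i^\pm.
\end{equation}
The constants $a_i^\pm$ are linear in $(c_1,c_2)$.

The \emph{catenoid} with generating function $c_i\log|x|+a_i^+$ over the first sheet satisfies $x'=c_ix/|x|^2$. It is also a graph over the second sheet, with generating function
\[
-c_i\log|x'|+a_i^++c_i(\log c_i-1).
\]
We therefore define $s_i=O(\e^2|\log\e|)$ by
\begin{equation}\label{E:match}
s_i\,\mu(P_i^+)=c_i(\log c_i-1)+a_i^+-a_i^-.
\end{equation}
Consider $(W_0)_{\mathcal G}$ near $P_i^+$ and $\TT_{s_i}\gamma_i(W_0)_{\mathcal G}$ near $P_i^-$. Where $r$ is comparable to $\sqrt\e$, their generating functions are $\mathcal G+O(\e^3)$ and $\mathcal G+s_i\mu+O(\e^3)$, since the errors are quadratic in $\nabla\mathcal G$ and $s_i$. By \eqref{E:green} and \eqref{E:match} they differ from those of the catenoid by $O(\e^{5/2}|\log\e|)$.

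Interpolate between the generating functions with cut-off functions on $\sqrt\e\le|x|\le2\sqrt\e$ and $\sqrt\e\le|x'|\le2\sqrt\e$. Use the catenoid inside these annuli and $(W_0)_{\mathcal G}$ outside. We obtain an equivariant surface $(\Sigma_\e,W)$, which is a torus with two handles attached. Its holonomy group is generated by
\begin{equation}\label{E:hol}
\TT_{2\ph},\qquad\mathsf j,\qquad\TT_{s_1}\gamma_1,\qquad\TT_{s_2}\gamma_2.
\end{equation}
The next proof shows that the orientations match across the handles, so $\Sigma_\e$ is oriented of genus $3$.

On $\Sigma_\e$ we have $r\ge\e$, and the second fundamental form is $O(1/r)$. The metric $r^{-2}g_W$ has uniformly bounded geometry. In it the necks are uniformly equivalent to flat cylinders of length $O(|\log\e|)$. Fix $\beta\in(0,1)$ and let $\|\cdot\|_{k,\beta}$ be the H\"older norms of this metric.

\begin{lemma}\label{L:error}
We have $\|r^2\Theta(W)\|_{0,\beta}\le C\e^{5/2}|\log\e|$. If $\|u\|_{2,\beta},\|u'\|_{2,\beta}\le\e^{9/4}$, then $\mathcal N(u)=\Theta(W_u)-\Theta(W)-Lu$ satisfies
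\[
\|r^2(\mathcal N(u)-\mathcal N(u'))\|_{0,\beta}\le C\e^{1/4}\|u-u'\|_{2,\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{E:V} and the curvature bound, $\Theta(W_u)-\Theta(W)-nu$ is a smooth function of $(r^{-1}\nabla u,\nabla^2u)$ near zero, with uniformly bounded derivatives. These arguments have size at most $Cr^{-2}\|u\|_{2,\beta}\le C\e^{1/4}$, and $\mathcal N$ vanishes to second order in them. This proves the second estimate. The same reasoning applied to $W_0$ gives $r^2\Theta=O(\e^4r^{-2})=O(\e^3)$ outside the annuli, because $L\mathcal G=0$.

On the half $|x|\ge|x'|$ of a catenoid, $\Theta$ is a fixed smooth function of $(x,x',h)$ and of the Hessian $S=O(\e^2r^{-2})$ of the generating function. This function vanishes at the origin for every trace-free $S$. It also vanishes when $x'$, $h$ and $S$ are all zero. Hence
\[
r^2\Theta=O\big(r^2(|x||S|+|x'|+|h|)\big)=O(\e^{5/2})\qquad\text{for }|x|\le2\sqrt\e.
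\]
The other half, oriented as a graph over the second sheet, is treated in the same way. Both orientations give $\Theta$ close to $0$ along $|x|=|x'|$, so they agree. Finally, the interpolation changes $r^2\Theta$ by $O(\e^{5/2}|\log\e|)$.
\end{proof}

\subsection*{The linearised equation}

\begin{lemma}\label{L:linear}
For small $\e$ and every $E\in C^{0,\beta}(\Sigma_\e)$ there are unique $u\perp\mu$ and $c\in\R$ with $Lu-c\mu=E$. They satisfy
\[
\|u\|_{2,\beta}+|c|\le C|\log\e|^2\,\|r^2E\|_{0,\beta}.
\]
\end{lemma}

\begin{proof}
Sobolev norms will refer to $g_W$ and $dv$. The Dirichlet energy is conformally invariant. So the Cauchy--Schwarz inequality along a neck bounds the mean square of $u$ over each cross-section by
\begin{equation}\label{E:circle}
C(1+|\log r|)\|u\|_{H^1}^2.
\end{equation}
In particular $\int_{r<\delta}u^2\,dv\le C\delta^2|\log\delta|\,\|u\|^2_{H^1}$ for small $\delta$, so no $L^2$ mass concentrates in the necks.

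We claim that
\begin{equation}\label{E:H1}
\|u\|_{H^1}+|c|\le C\|Lu-c\mu\|_{H^{-1}}\qquad\text{for }u\perp\mu.
\end{equation}
If not, there is a sequence with $\e\to0$ along which the left side equals $1$ and $\|Lu-c\mu\|_{H^{-1}}\to0$. A weak subsequential limit lies in $H^1(\Sigma_0)$ and solves $Lu=c\mu$ on all of $\Sigma_0$, since points have zero capacity. By non-concentration it is orthogonal to $\mu$. Pairing the equation with $\mu$ gives $c=0$, and then $u=0$ by Lemma \ref{L:kernel}. Non-concentration now shows that $\|u\|_{L^2}\to0$ along the sequence. Testing the equation with $u$ gives $\|\nabla u\|_{L^2}\to0$, a contradiction.

The problem has index zero, so \eqref{E:H1} gives existence and uniqueness. By \eqref{E:circle}, $\|E\|_{H^{-1}}\le C|\log\e|^{3/2}\sup|r^2E|$. Again by \eqref{E:circle}, the $L^2$ norm of $u$ on a unit ball of $r^{-2}g_W$ is at most $C|\log\e|^{1/2}\|u\|_{H^1}$. Interior Schauder estimates for $r^2L$ finish the proof.
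\end{proof}

\subsection*{Correcting and closing the surfaces}

\begin{prop}\label{P:glue}
For small $\e$ there is $u$ with $\|u\|_{2,\beta}\le\e^{9/4}$ such that $W_u$ is a twisted SL surface. On $W_u$ the kernel of $L$ is spanned by $\mu$, and the induced map $\Sigma_\e\to Z$ is an embedding.
\end{prop}

\begin{proof}
By Lemmas \ref{L:error} and \ref{L:linear}, solving $L\tilde u-c\mu=-\Theta(W)-\mathcal N(u)$ defines a contraction $u\mapsto\tilde u$ of the ball of radius $\e^{9/4}$. Its fixed point satisfies $\Theta(W_u)=c\,\mu\circ W$. Moreover
\begin{equation}\label{E:C1}
|W_u-W|+|dW_u-dW|\le C\e^{1/4}.
\end{equation}
Lemma \ref{L:var}(ii), applied to $W_u$, gives $c\int\langle\nabla(\mu\circ W),\nabla(\mu\circ W_u)\rangle\,dv=0$. The integral tends to $\int_{\Sigma_0}|\nabla\mu|^2dv>0$ as $\e\to0$, so $c=0$. Elliptic regularity shows that $u$ is smooth. By \eqref{E:C1} the proof of \eqref{E:H1} applies to $W_u$ as well, which gives the statement about the kernel.

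Since $\mu(P_i^+)\ne0$, the slice $\{h=0\}$ is transverse to $K$. It gives a chart $(x,x')$ on $Z$, in which the quotient map has the form $(x,x')+h\,\Xi(x,x',h)$ with $\Xi$ smooth. On the part of $W$ in this chart, $h$ and $dh$ tend uniformly to zero with $\e$. The Hessians of its generating functions differ from those of the catenoid by $o(1)$. Together with \eqref{E:C1}, this shows that in the chart the projection of $W_u$ differs from the surface $x'=c_ix/|x|^2$ by a map whose derivative is $o(1)$.

On that surface intrinsic and Euclidean distances are comparable, with a constant independent of $c_i$. So the projection of $W_u$ is an embedding on the part $r\le r_0$ of each neck, for a fixed $r_0$. Away from the double points it converges in $C^1$ to the embedding of Lemma \ref{L:double}. Hence it is an embedding for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
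By \eqref{E:match}, the Jacobian matrix of $(c_1,c_2)\mapsto(s_1,s_2)$ is $\diag(\log c_i/\mu(P_i^+))+O(1)$, which is invertible for small $\e$. So we can choose $c_1,c_2$ for which both $\TT_{s_i}\gamma_i$ have finite order. The circle $\{\TT_x\}$ is central and of finite index in $G$. Hence $\RR$ and the elements \eqref{E:hol} generate a finite group $\Gamma$.

Let $\Sigma\to\Sigma_\e$ be the associated $\Gamma$-covering. Then $W_u$ defines a $\Gamma$-equivariant immersion of $\Sigma$. It is injective, because $G$ acts freely and $\Sigma_\e$ embeds in $Z$. The holonomy maps onto $\Gamma/\langle\RR\rangle$, so $\Sigma/\langle\RR\rangle$ is a connected covering of $\Sigma_\e$, of genus $1+2|\Gamma|/p$.

As $\e\to0$ we have $0\ne s_1\to0$. Since $G$ has only finitely many elements of each order, the order of $\TT_{s_1}\gamma_1$ tends to infinity. So does the genus.
\end{proof}

\section{Closed twisted CS surfaces}\label{S:CS}

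We now add a small scalar holonomy to the surfaces just constructed. As in \cite{LZ}, embeddedness comes down to avoiding finitely many phases.

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Fix $\Sigma\to\Sigma_\e$ as above, and now write $W$ for the corrected immersion. It is minimal for the metric $|z|^{p-1}g_{\Sph^5}$, and so is real analytic. Let $A$ be a multivalued primitive of a non-zero harmonic $1$-form on $\Sigma_\e$ with integer periods.

For small $b$ and a small function $\psi\perp\{1,\mu\}$ on $\Sigma_\e$, the immersion $W^b=W_{bA+\psi}$ is an equivariant surface. Consider the equation
\[
D\Theta(W^b)=e_0+e_1\,\mu\circ W
\]
for $(\psi,e_0,e_1)\in C^{4,\beta}\times\R^2$, where $D$ is the operator of $W^b$. The linearisation of the left side in $\psi$ is $\frac12D(D+2n)$. This is self-adjoint, and its kernel is spanned by $1$ and $\mu$ by Proposition \ref{P:glue}. The implicit function theorem gives a solution for each small $b$. On $W^b$ the function $D\Theta$ is orthogonal to $1$ and, by Lemma \ref{L:var}(ii), to $\mu$. So $e_0=e_1=0$, and $W^b$ is a twisted CS surface. The periods of $d\Theta$ are those of $nb\,dA$, so $d\Theta\not\equiv0$ for $b\ne0$.

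The implicit function theorem also applies for complex $b$ and complex-valued $\psi$, and gives holomorphic dependence on $b$. The analytic regularity estimates \cite{Mo} are uniform in small $b$. Hence $W^b(P)$ is jointly analytic in $(b,P)$.

Cover $\Sigma$ by finitely many closed analytic discs and choose a branch of $W^b$ on each. Two branches differ by a power of $e^{ib}$. Consider the equation
\begin{equation}\label{E:chord}
W^b(P)=e^{i\phi}\,W^b(P'),\qquad P,P'\in\Sigma.
\end{equation}
The map $W^0$ is injective and its Hopf projection is an immersion. So there is $\eta>0$ such that, for small $b$, every solution with $|\phi|<\eta$ has $P=P'$.

The solutions $(b,\phi,P,P')$ with $|b|\le b_0$ and $\phi\in[\eta,2\pi-\eta]$ form a compact semianalytic set. Differentiate \eqref{E:chord} along an arc in this set and apply $\alpha$. Since $W^b$ is Legendrian, we get $|\dot\phi|\le C|\dot b|$. By the structure of subanalytic sets \cite{BM}, only finitely many $\phi$ occur for each $b$. For small $b>0$ they are the values of finitely many subanalytic functions with bounded derivative. These functions have the form
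\[
\phi_l(b)=\beta_l+\lambda_lb+o(b),\qquad\beta_l\in[\eta,2\pi-\eta].
\]

By Dirichlet's theorem there is an integer $m\ge1$ such that every $2\pi m\lambda_l$ is within $\eta/2$ of $2\pi\Z$. There is also a sequence of integers $M\to\infty$ along which every $(M-1)\beta_l$ tends to $0$ modulo $2\pi$. For $b=2\pi m/M$, with $M$ far along this sequence,
\[
M\phi_l(b)=M\beta_l+2\pi m\lambda_l+o(1)\notin2\pi\Z\qquad\text{for all }l.
\]
Thus \eqref{E:chord} with $e^{iM\phi}=1$ forces $P=P'$. It follows that
\[
\{e^{2\pi ij/M}\,W^b(P):\ j\in\Z,\ P\in\Sigma\}
\]
is a closed embedded $\RR$-invariant twisted CS surface covering $\Sigma$. Each component of its quotient by $\RR$ covers $\Sigma/\langle\RR\rangle$, so it is orientable and has at least the same genus. Take the preimage of one component.
\end{proof}

\section{Families of embedded tori near the Clifford torus}\label{S:tori}

In this section we prove Proposition \ref{P:tori}. As in \cite{CM}, the tori are small perturbations of covers of the Clifford torus. We find them by bifurcation, which gives enough control to prove embeddedness.

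\subsection*{A scalar equation}
Let $\Pi=\{\sum x_j=0\}\subset\R^p$, and let $\mathsf E\subset\Pi$ be the plane on which $x_j=0$ for $j>3$. Extend a $C^2$-small function $u$ on $\mathsf E$ to $\R^p$ by the orthogonal projection $\mathrm{pr}$. Write $u_j$ for its partial derivatives, so that $\sum u_j=0$. Define $Y:\Pi\to\Sph^{2p-1}$ by
\begin{equation}\label{E:Y}
Y_j=\sqrt{(1-u_j)/p}\;e^{i\phi_j},\qquad\phi_j=x_j+u/p.
\end{equation}
Since $\sum\phi_j=u(\phi)$, we have $\sum(1-u_j)\,d\phi_j=0$. So $Y$ is Legendrian.

Put $B_{jl}=u_{jl}/(2-2u_j)$. Then $d\log Y=i(I+iB)\,d\phi$, and $B$ annihilates $(1,\dots,1)$. It follows that $\theta_Y=\mathrm{const}+u+\arg\det(I+iB)$. As $B$ has rank at most $2$, the angle equals that of the Clifford torus $u=0$ exactly when
\begin{equation}\label{E:pde}
\frac12\sum_{j=1}^3\frac{u_{jj}}{1-u_j}+\big(1-\sigma_2(B)\big)\tan u=0.
\end{equation}
Here $\sigma_2$ is the second elementary symmetric function. This equation does not depend on $p$. Its linearisation $\frac12\Delta+1$ annihilates $e^{i\xi\cdot x}$ for $\xi$ on the circle $\mathcal C=\{\xi\in\mathsf E:|\xi|^2=2\}$. Put $S(\xi)=\sum_{j=1}^3(\xi^j)^3$ and fix $\xi_*\in\mathcal C$ with $S(\xi_*)\ne0$.

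\begin{lemma}\label{L:lattice}
Arbitrarily near $\xi_*$ there are distinct, equally spaced points $\xi_1,\dots,\xi_k\in\mathcal C$ which generate a lattice meeting $\mathcal C$ only in the points $\pm\xi_j$.
\end{lemma}

\begin{proof}
Let $q\equiv2\pmod3$ be prime and put $\rho=\frac12(1+\sqrt{1-4q})$. This is an algebraic integer of norm $q$. The field $\Q(\rho)$ is neither $\Q(i)$ nor $\Q(\sqrt{-3})$, so its units are $\pm1$. By unique factorisation of ideals, its integers of norm $q^{k-1}$ are $\pm\rho^j\bar\rho^{\,k-1-j}$ for $0\le j<k$. As $q\to\infty$ we have $-1\ne\rho/\bar\rho\to-1$. Choose alternating signs, rescale and rotate.
\end{proof}

\subsection*{Bifurcation}
Let $\Lambda=\{\gamma\in\mathsf E:\xi_j\cdot\gamma\in2\pi\Z\text{ for all }j\}$. For small $\e$ and $Q\in\operatorname{End}\mathsf E$ near $I$, we look for solutions $u(x)=U((I+\e^2Q)x)$, where
\[
U=\e\sum_{j=1}^ka_j\sin(\xi_j\cdot x+\varphi_j)+U^\perp
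\]
is $\Lambda$-periodic and $U^\perp$ has no frequencies on $\mathcal C$. The components of \eqref{E:pde} with frequencies off $\mathcal C$ determine $U^\perp=O(\e^2)$, smoothly in all parameters.

Sums of two of the $\pm\xi_j$ stay away from $\mathcal C$. A sum of three lies on $\mathcal C$ only if two of them cancel, because four vectors of equal length with sum zero form a rhombus. So the coefficient of $\sin(\xi_j\cdot x+\varphi_j)$ in \eqref{E:pde} is
\begin{equation}\label{E:amp}
\e^3a_j\Big(\sum_lA_{jl}a_l^2-\xi_j\cdot Q\xi_j\Big)+O(\e^4).
\end{equation}
Here $A_{jj}=\frac34t(\xi_j,\xi_j,-\xi_j)$ and $A_{jl}=\frac32t(\xi_j,\xi_l,-\xi_l)$ for $l\ne j$, where $t$ is the symmetrised symbol of the cubic terms after $U^\perp$ has been eliminated. It is real, and it is continuous as long as no two of its arguments have their sum on $\mathcal C$. Hence, as the $\xi_j$ approach $\xi_*$,
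\[
A_{jl}\to\kappa\,(2-\delta_{jl}),\qquad\kappa=\tfrac34t(\xi_*,\xi_*,-\xi_*).
\]

To find $\kappa$, put $u=f(\xi_*\cdot x)$ and $S=S(\xi_*)$. Up to third order \eqref{E:pde} reads
\[
f''+f+\tfrac S2f'f''+f'^2f''+\tfrac13f^3=0.
\]
To second order, $f=a\sin s-\frac S{12}a^2\sin2s$. The three nonlinear terms then contribute $S^2/24$, $-1/4$ and $1/4$ to the coefficient of $a^3\sin s$. Thus $\kappa=S^2/24>0$, and
\[
(A^{-1})_{jl}\to\kappa^{-1}\Big(\frac2{2k-1}-\delta_{jl}\Big).
\]

Define linear forms $\ell_j(Q)=\sum_l(A^{-1})_{jl}\,\xi_l\cdot Q\xi_l$. The numbers $\ell_j(I)$ have a common positive limit. If $\sigma$ is the angular spacing of the $\xi_l$, there is $Q'$ with $\xi_l\cdot Q'\xi_l=\sin(2l\sigma)/(2\sigma)$. This tends to $l$, so the $\ell_j(Q')$ have distinct limits. We can therefore fix the $\xi_j$ so close to $\xi_*$ that
\begin{equation}\label{E:generic}
S(\xi_j)\ne0,\qquad\ell_j(I)>0,\qquad\text{no two of the $\ell_j$ are proportional.}
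\end{equation}

Divide \eqref{E:amp} by $\e^3a_j$. The implicit function theorem gives smooth $a_j=\sqrt{\ell_j(Q)}+O(\e)$ for which these coefficients vanish. We denote the resulting functions by $U_\varphi$ and $u_\varphi$, for $\varphi\in T^k$. They satisfy all components of \eqref{E:pde} except possibly those along the $\cos(\xi_j\cdot x+\varphi_j)$.

\subsection*{The remaining equations}
These hold because the equation is integrable. The loop group deformation used below is the standard construction of higher flows, as in Burstall--Pedit \cite{BP}.

\begin{lemma}\label{L:exact}
For small $\e>0$ and $Q$ near $I$, $u_\varphi$ solves \eqref{E:pde} for every $\varphi\in T^k$.
\end{lemma}

\begin{proof}
The set of $\varphi$ for which $u_\varphi$ is a solution is closed. It contains $0$, because the left side of \eqref{E:pde} takes odd functions to odd functions, and so $u_0$ is odd. We show that it is open.

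It is enough to find, through each solution $u_\varphi$, a $k$-parameter family of solutions with the same periods and with independent first variations. Indeed, by uniqueness in the implicit function theorem these have the form $u_{\varphi'}$, and $\varphi'$ then fills a neighbourhood of $\varphi$. Arguing by contradiction, we need only find such a family for some term of any sequence of solutions with $\e\to0$ and $(Q,\varphi)$ convergent. We may take $p=3$.

\emph{Step 1: frames.} The cubic differential of $Y$ is holomorphic, and it has no zeros since $u$ is small. So there is a conformal coordinate $\zeta$, vanishing at $x=0$, with $\langle Y_{\zeta\zeta},Y_{\bar\zeta}\rangle=-1$. Periods act on $\zeta$ by translations. On compact sets $\zeta$ is within $O(\e)$ of the linear coordinate of the Clifford torus. Write the metric as $2e^{2v}|d\zeta|^2$.

Let $C$ be the cyclic permutation $e_0\mapsto e_1\mapsto e_2\mapsto e_0$, and put $H=\diag(0,1,-1)$ and $\Phi=e^{vH}Ce^{-vH}$. The Maurer--Cartan form of the unitary frame $(Y,e^{-v}Y_\zeta,-e^{-v}Y_{\bar\zeta})$ is the value at $\lambda=1$ of
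\begin{equation}\label{E:lax}
\vartheta_\lambda=(\lambda^{-1}\Phi+v_\zeta H)\,d\zeta-(\lambda\Phi^*+v_{\bar\zeta}H)\,d\bar\zeta.
\end{equation}
For every $\lambda$, flatness of $\vartheta_\lambda$ is the equation $2v_{\zeta\bar\zeta}=e^{-4v}-e^{2v}$ (cf. \cite{Mc}). Solve $dF=F\vartheta_\lambda$ with $F(0)=I$, for $|\lambda|=1$. Up to a fixed unitary matrix, $Y=F|_{\lambda=1}e_0$. The period corresponding to $\gamma\in\Lambda$ multiplies $F$ on the left by a matrix $M_\gamma(\lambda)\in\mathrm{SU}(3)$, and these matrices commute.

The Gauss curvature is $1-e^{-6v}$. To first order in $u$ the metric of \eqref{E:Y} is $\frac13\sum(1-u_j)\,dx_j^2$, so the curvature is to first order a non-zero multiple of $\sum u_{jjj}$. By \eqref{E:generic}, along our sequence
\begin{equation}\label{E:v}
v=\e\dot v+o(\e),\qquad\dot v=\sum_jb_j\cos(\xi_j\cdot x+\varphi_j),\qquad b_j\ne0,
\end{equation}
smoothly on compact sets.

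\emph{Step 2: deformations.} Let $\varpi=e^{2\pi i/3}$ and $P=\diag(1,\varpi^{-1},\varpi^{-2})$, and let $J$ be the permutation matrix exchanging $e_1$ and $e_2$. Call a smooth loop $g$ in $\mathrm{SL}(3,\C)$ \emph{twisted} if
\[
g(\varpi\lambda)=Pg(\lambda)P^{-1},\qquad g(-\lambda)=J(g(\lambda)^T)^{-1}J.
\]
The loops $F$ and $M_\gamma$ are twisted. By the Iwasawa decomposition \cite{PS,BP}, every twisted loop is uniquely and smoothly a product $F'B'$ of twisted loops, where $F'$ is unitary and $B'$ extends holomorphically to the unit disc with $B'(0)\in\exp\R H$.

Let $\eta(\lambda)$ be a Hermitian element of the twisted loop algebra which commutes with every $M_\gamma(\lambda)$. Factor $e^{t\eta}F=F^tB^t$. The form
\[
(F^t)^{-1}dF^t=B^t\vartheta_\lambda(B^t)^{-1}-dB^t(B^t)^{-1}
\]
is twisted, is skew-Hermitian on the circle, and has a simple pole at $0$ with residue $B^t(0)\Phi B^t(0)^{-1}d\zeta$. So $Y^t=F^t|_{\lambda=1}e_0$ is again a Legendrian immersion with the same constant angle. By uniqueness of the factorisation, $F^t$ has the same monodromy as $F$. For small $t$, therefore, $Y^t$ is a reparametrisation of \eqref{E:Y} for a solution $u^t$ of \eqref{E:pde} with the same periods. Its first variation is
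\[
\partial_tu^t=3\alpha(\partial_tY^t)=3\Imag(F^{-1}\partial_tF^t)_{00}\big|_{\lambda=1}.
\]

At $t=0$ we have $F^{-1}\eta F=F^{-1}\partial_tF^t+\partial_tB^t$. Put $h(\lambda)=(F^{-1}\eta F)_{00}$, which is real. Then $(\partial_tB^t)_{00}$ is holomorphic in the disc, vanishes at $0$ and has real part $h$ on the circle. Hence $\partial_tu^t$ is a fixed non-zero multiple of $\mathrm{p.v.}\int h(e^{is})\cot(s/2)\,ds$.

Now let $\lambda_0=e^{is_0}$ with $\lambda_0^6\ne1$. Let $\eta$ be a trace-free Hermitian matrix function which commutes with the $M_\gamma$ but is given only near $\lambda_0$. Multiply it by an approximate delta function at $\lambda_0$ and extend it by the twisting conditions. Then $h(e^{i\pi/3}\lambda)=-h(\lambda)$, and
\[
\sum_{l=0}^5(-1)^l\cot\frac{s_0+l\pi/3}2=\frac6{\sin3s_0}\ne0.
\]
So the function $(F^{-1}\eta F)_{00}|_{\lambda_0}$ on the torus is a uniform limit of first variations. The variation is linear in $\eta$. It therefore remains to find $k$ independent functions of this form.

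\emph{Step 3: independence.} At $\e=0$ the frame is $F^0=\exp(\lambda^{-1}\zeta C-\lambda\bar\zeta C^*)$. From now on we use a unitary eigenbasis of $C$, with eigenvalues $c_1,c_2,c_3$. In this basis the entries of $e_0$ have equal modulus, the off-diagonal entries of $H$ are non-zero, and $F^0=\diag(e^{i\,\mathsf k_a\cdot x})$. The covectors $\mathsf k_a$ are the three coordinate functions on $\mathsf E$, rotated through $\pm\arg\lambda$.

Choose $\lambda_j$ so that $\mathsf k_1-\mathsf k_2=\xi_j$. Then $\lambda_j^6\ne1$, because $S(\xi_j)\ne0$. The vector $\mathsf k_1-\mathsf k_3$ is $\xi_j$ rotated through $\pm\pi/3$, so it is not in the lattice of Lemma \ref{L:lattice}. Thus at $\lambda_j$ we have $M^0_\gamma=\diag(m_1,m_1,m_3)$, with $m_1\ne m_3$ for $\gamma$ outside a proper subgroup of $\Lambda$.

Along a subsequence, $M_\gamma=M^0_\gamma+\e\dot M_\gamma+o(\e)$. The $O(\e)$ change of the $\zeta$-period contributes only a diagonal matrix to $\dot M_\gamma$. So the $(1,2)$ entry of $\dot M_\gamma(M^0_\gamma)^{-1}$ is the period over $\gamma$ of the closed $\Lambda$-periodic form $(F^0\dot\vartheta(F^0)^{-1})_{12}$. By \eqref{E:lax} its $d\zeta$ coefficient is
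\[
e^{i\xi_j\cdot x}\,H_{12}\,\big(\lambda_j^{-1}(c_2-c_1)\dot v+\dot v_\zeta\big).
\]
Since $\partial_\zeta e^{-i\xi_j\cdot x}=\lambda_j^{-1}(c_2-c_1)e^{-i\xi_j\cdot x}$, the two terms have the same mean, and this mean is non-zero by \eqref{E:v}. A group is not the union of two proper subgroups. So some $\gamma$ has both $m_1\ne m_3$ and $(\dot M_\gamma)_{12}\ne0$.

Consider $\e^{-1}(M_\gamma(\lambda)-m_1)(M_\gamma(\lambda)-m_3)$. This matrix and its adjoint commute with the monodromy. At $\lambda_j$ it converges to a matrix with non-zero $(1,2)$ entry whose other off-diagonal entries vanish, except possibly the $(2,1)$ entry. The same is true of the trace-free Hermitian part of this matrix, or else of $i$ times this matrix. Call that part $\eta_j$. Then $(F^{-1}\eta_jF)_{00}|_{\lambda_j}$ converges to a non-zero combination of $\cos\xi_j\cdot x$ and $\sin\xi_j\cdot x$. These $k$ functions are therefore independent for small $\e$.
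\end{proof}

\subsection*{Closedness and embeddedness}

\begin{proof}[Proof of Proposition \ref{P:tori}]
Let $\mathcal D$ be the set of $\delta\in\mathsf E/\Lambda$ for which at most two of the numbers $\sin(\xi_j\cdot\delta/2)$ are non-zero. It is finite, since $k\ge4$. By \eqref{E:generic} we can choose $Q$ near $I$ so that, with $a_j=\sqrt{\ell_j(Q)}$, the non-zero numbers $a_j|\sin(\xi_j\cdot\delta/2)|$ are distinct for each $\delta\in\mathcal D$. Choose $\varphi$ so that no three of the functions $\sin(\xi_j\cdot x+\varphi_j)$ have a common zero. Then
\[
\Psi(x)=\Big(\sum_ja_j\sin(\xi_j\cdot x+\varphi_j),\ a_1\cos(\xi_1\cdot x+\varphi_1),\ \dots,\ a_k\cos(\xi_k\cdot x+\varphi_k)\Big)
\]
is an immersion of $\mathsf E/\Lambda$.

It is also injective. Suppose $\Psi(x+\delta/2)=\Psi(x-\delta/2)$. The last $k$ components give $\sin(\xi_j\cdot\delta/2)\sin(\xi_j\cdot x+\varphi_j)=0$ for all $j$, so $\delta\in\mathcal D$. The first component then gives $\sum\pm a_j\sin(\xi_j\cdot\delta/2)=0$. By the choice of $Q$ every term vanishes, so $\delta\in\Lambda$.

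As $\e\to0$, the map $\e^{-1}(U_\varphi,\partial_\varphi U_\varphi)$ converges smoothly to $\Psi$. Fix $\e$ so small that $|U_\varphi|<\min(\eta,1)$, that Lemma \ref{L:exact} applies, and that this map is an embedding for all nearby $(Q,\varphi)$.

Let $\Lambda'=\mathrm{pr}(2\pi\Z^p)$. Perturb $Q$ so that the period lattice $\Lambda_Q=(I+\e^2Q)^{-1}\Lambda$ is commensurable with $\Lambda'$ and contains a vector congruent to $\frac{2\pi}3(1,1,1)$ modulo $2\pi\Z^3$. This is possible because the quotients of such vectors by positive integers are dense in $\mathsf E$.

For $\delta\notin\Lambda_Q$, the embedding property says that $0$ is a regular value of $(x,\varphi)\mapsto u_\varphi(x+\delta)-u_\varphi(x)$. Modulo $\Lambda_Q$ there are only finitely many $\delta\in\Lambda'$. By Sard's theorem and compactness there is a ball of parameters $\varphi$ on which
\begin{equation}\label{E:jets}
(u_\varphi,du_\varphi)(x+\delta)\ne(u_\varphi,du_\varphi)(x)\qquad\text{for all }x\in\mathsf E,\ \delta\in\Lambda'\setminus\Lambda_Q.
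\end{equation}

Define $Y$ by \eqref{E:Y} with $u=u_\varphi$, and suppose $Y(x+\gamma)=Y(x)$. Since $\arg(Y_1\cdots Y_p)=u$, both $u$ and $du$ agree at the two points, and $\gamma\in2\pi\Z^p$. By \eqref{E:jets}, $\mathrm{pr}\,\gamma\in\Lambda_Q$. Hence $Y$ embeds the compact torus
\[
\Pi\,/\,\{\gamma\in\Pi\cap2\pi\Z^p:\ \mathrm{pr}\,\gamma\in\Lambda_Q\}.
\]
Call the image $T_\varphi$. Nearby parameters give distinct nearby graphs, and so distinct tori.

Property (i) holds because $|u|<\eta$. For (ii) we need $\gamma\in\Pi$ congruent to $\frac{2\pi}p(1,\dots,1)$ modulo $2\pi\Z^p$ with $\mathrm{pr}\,\gamma\in\Lambda_Q$. For $p=3$ we have arranged this. For $p>3$ take $\gamma=\frac{2\pi}p(1,\dots,1,1-p)$, whose projection is zero.
\end{proof}

\section{Special Lagrangian cones in $\C^4$}\label{S:four}

The following observation combines Bryant's formula for holomorphic Legendrian curves in $\mathbb{CP}^3$ \cite{Br} with the well-known fact that complex Lagrangians are special Lagrangian (see \cite{AKM} for the case of cones).

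\begin{prop}\label{P:four}
For every $d\ge14$, the lens space $L(d,1)$ is the link of a $(2d-26)$-parameter family of pairwise non-congruent regular special Lagrangian cones in $\C^4$.
\end{prop}

\begin{proof}
For a complex polynomial $f$ of degree $d$ consider the curve
\[
t\mapsto[\,1:t:f'(t):2f(t)-tf'(t)\,].
\]
Its last two coordinates have degrees $d-1$ and $d$. So it extends to an embedding $\mathbb{CP}^1\to\mathbb{CP}^3$ of degree $d$, whose image determines $f$. The link of the complex cone over it is the unit circle bundle of $\mathcal O(-d)$, which is $L(d,1)$.

The form $x_0dx_3-x_3dx_0+x_1dx_2-x_2dx_1$ vanishes on this cone, and hence so does $dx_0\wedge dx_3+dx_1\wedge dx_2$. The real part of the latter is the K\"ahler form of another orthogonal complex structure on $\R^8$. The cone is Lagrangian for that structure, and it is minimal because it is complex for the first one. So it has constant angle. The polynomials depend on $2d+2$ real parameters and $\dim\mathrm O(8)=28$. Now apply Lemma \ref{L:congr}.
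\end{proof}

Since $L(d,1)$ covers $L(md,1)$, each $L(d,1)$ also has special Legendrian \emph{immersions} into $\Sph^7$ in families of every dimension. These are multiple covers, so they do not settle whether Theorem \ref{A} extends to $n=4$.

\end{document}
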